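\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\E}{\mathbf{E}}

\title{Stochastic closest-pair problem and forbidden configurations\\ in arbitrary metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Let $S$ be a set of $n$ points in a metric space, each present independently with its own probability.
Let $C$ be the probability that the closest-pair distance of the realization is at least a given threshold.
Xue and Li compute $C$ exactly in tree spaces, but in general $C$ admits no multiplicative approximation, and no general guarantee seems to be known when $C$ is very small.
We determine how well its exponent $-\ln C$ can be approximated.
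In every metric space and for all existence probabilities, a deterministic $O(n^2)$-time algorithm finds a number $\widehat C$ with $\widehat C^{\,2} \leq C \leq \widehat C$.
Replacing $2$ by any smaller constant is NP-hard, whereas in Euclidean space of fixed dimension it can be replaced by $1+\varepsilon$.
We then allow an arbitrary family of forbidden configurations, each with at most $k$ points.
For fixed $k$ and $\varepsilon$, a randomized polynomial-time algorithm approximates the exponent of the probability that no forbidden configuration appears within a factor of $(1+\varepsilon)k$.
No assumption is made on the probabilities or on how the configurations overlap, and the factor $k$ is optimal under the Unique Games Conjecture.
The proof shows that the exponent is, up to a factor of $1+\varepsilon$, the value of a stochastic hitting-set problem with a constant number of rounds.
\end{abstract}

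\section{Introduction}
A standard model of unreliable geometric data gives each point a known location and an independent probability of existing.
The random set of points that exist is called a \textit{realization}.
Many questions about such data ask for the probability that the realization avoids some bad pattern, such as two transmitters that interfere, a tight cluster, or a nearly collinear triple.
On large datasets these probabilities are often exponentially small, and plain sampling says almost nothing about them.

The basic example is the stochastic closest-pair problem.
Given stochastic points $S$ and a threshold $\ell>0$, it asks for the \textit{threshold probability} $C_{\geq \ell}(S)$ that no two points of the realization are at distance less than $\ell$.\footnote{Thus realizations with fewer than two points are counted. They are excluded in \cite{xue2016}; Appendix~\ref{remark} transfers our results to that convention.}
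Kamousi et al. \cite{kamousi2014} proved that computing it is \#P-hard in the plane.
Huang and Li \cite{huang2015} showed that it has no multiplicative approximation in general metrics.
Xue and Li \cite{xue2016} therefore asked which metric spaces make the problem easier, and solved it exactly in tree spaces.
This leaves open what can be computed efficiently in all other spaces.

In this paper we answer that question on the scale used for rare events, namely the logarithm of the probability.
We work in the following setting.
Let $\mathcal{H}$ be a family of \textit{forbidden sets} of stochastic points, each of size at most $k$.
A set is \textit{legal} if it contains no forbidden set.
If $C$ is the probability that the realization is legal, we call $F=-\ln C$ the \textit{exponent}.
A $\rho$-\textit{approximation} of the exponent is a number $B$ with $B \leq F \leq \rho B$, that is,
\begin{equation*}
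e^{-\rho B} \leq C \leq e^{-B}.
\end{equation*}
The closest-pair problem is the case $k=2$.
The proofs of the lemmas are collected in Appendix~\ref{prfs}.
\smallskip

\noindent
\textbf{Our result.}
For the closest-pair problem, we give a deterministic $2$-approximation of the exponent in every metric space, using $O(n^2)$ arithmetic operations (Theorem~\ref{twoapprox}).
The factor is optimal: $2-\varepsilon$ is NP-hard, even for Euclidean point sets of high dimension in which all existence probabilities equal $1/2$ (Theorem~\ref{hardness}).
In fixed dimension there is a polynomial-time approximation scheme, but no fully polynomial one unless P $=$ NP (Theorem~\ref{ptas}).

Our main result handles every $k$.
For fixed $k$ and $\varepsilon$, the exponent of \textbf{every} family $\mathcal{H}$, under \textbf{every} choice of existence probabilities, has a $(1+\varepsilon)k$-approximation in randomized polynomial time (Theorem~\ref{main}).
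The factor $k$ is the best possible for the minimum hitting-set problem under the Unique Games Conjecture (UGC), and that problem is the limit in which all probabilities tend to $1$.
So summing over all legal sets costs nothing in the approximation ratio, compared with finding the best one.
The theorem is not specific to geometry.
It applies to the probability of satisfying any monotone $k$-CNF formula under any product distribution.

Optimality for $k \geq 3$ is conditional on the UGC, and the general algorithm is polynomial of high degree.
We also leave open whether the approximation scheme extends to planar networks.
\smallskip

\noindent
\textbf{Related work.}
Huang and Li \cite{huang2015} give fully polynomial randomized approximation schemes for the expected closest-pair distance and for the complementary probability $1-C_{\geq \ell}(S)$.
Such an estimate of $1-C$ exists for any explicit family $\mathcal{H}$ \cite{karp1989}, but it determines the exponent only when $C$ is at least inverse polynomial.

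For $k=2$, the probability $C$ is a normalized hard-core partition function.
It can be approximated multiplicatively below the tree uniqueness threshold \cite{weitz2006,yin2026}, while above the threshold even its logarithm has no approximation scheme \cite{sly2014}.
On bipartite graphs, Liu and Yin \cite{liu2026} approximately count independent sets in subexponential time.
Narang \cite{narang2026} obtains $(1+\varepsilon)^n$-factor approximations on regular bipartite graphs at large activity, and proves them NP-hard on general regular graphs.
Risteski \cite{risteski2016} approximates the logarithm of Ising partition functions through convex hierarchies.

In probabilistic combinatorics, $C$ is bounded by the inequalities of Harris \cite{harris1960} and Janson \cite{janson1990}, which nearly agree when the forbidden sets overlap little.
Containers \cite{balogh2015,saxton2015} and the entropy method of Kozma and Samotij \cite{kozma2023} give sharp exponents under conditions on the codegrees.
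We know of no earlier algorithm that attains the ratio $k$ on all instances, even for $k=2$.

Several of our ingredients are borrowed.
The algorithm for $k=2$ is a version of the local-ratio method of Bar-Yehuda and Even \cite{baryehuda1985}, and its update is a step of assumed-density filtering (see \cite{minka2001}).
Writing a log-partition function as an alternation of expectations and optimizations goes back to Bou\'e and Dupuis \cite{boue1998} and to Hazan and Jaakkola \cite{hazan2012}; the exact formula of \cite{hazan2012} takes $n$ rounds.
Our reduction to constantly many rounds uses the telescoping argument behind the pinning lemma \cite{montanari2008,raghavendra2012}, which also drives \cite{kozma2023}.
That argument usually loses an amount proportional to $n$, and our main task is to make the loss proportional to $F$.
The resulting program is sampled and rounded as in multi-stage stochastic optimization \cite{swamy2012,srinivasan2007}.

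\section{The stochastic closest-pair problem}
Let $S$ be a set of $n$ stochastic points in a metric space.
A point $v \in S$ exists with probability $\pi_v$, and we write $q_v=1-\pi_v$.
The \textit{conflict graph} $G$ joins two points if their distance is less than $\ell$.
For any graph $G$, let $C(G,q)$ be the probability that the realization is an independent set.
For the conflict graph this is $C_{\geq \ell}(S)$.

\subsection{Approximating the threshold probability} \label{sec_two}
The idea is to remove the edges of $G$ one at a time.
For each edge we record the probability that it causes no conflict, and replace the absence probabilities of its endpoints by their values conditional on that event.
This discards the correlation between the two endpoints.
The next theorem bounds the resulting error.

\begin{theorem} \label{step}
    Let $uv$ be an edge of $G$ and let $Z=q_u+q_v-q_uq_v$.
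    If $Z=0$, then $C(G,q)=0$.
    Otherwise, let $q'$ agree with $q$ except that $q'_u=q_u/Z$ and $q'_v=q_v/Z$.
    Then
    \begin{equation*}
    Z^2 \cdot C(G-uv,q') \;\leq\; C(G,q) \;\leq\; Z \cdot C(G-uv,q').
    \end{equation*}
\end{theorem}
\textit{Proof.}
The number $Z$ is the probability that $u$ and $v$ are not both present.
This settles the case $Z=0$, and shows that $Z \geq \max\{q_u,q_v\}$, so that $q'$ is a vector of probabilities.

Condition on the presence of every vertex other than $u$ and $v$; these vertices have the same distribution under $q$ and $q'$.
If two of the present vertices are adjacent, both conditional probabilities of independence vanish.
Otherwise, the only effect of the edges other than $uv$ is to require that some set $Y \subseteq \{u,v\}$ be absent.
The conditional probabilities are then as follows.
\begin{equation*}
\begin{array}{c|cccc}
Y & \emptyset & \{u\} & \{v\} & \{u,v\} \\ \hline
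(G,q) & Z & q_u & q_v & q_uq_v \\
(G-uv,q') & 1 & q_u/Z & q_v/Z & q_uq_v/Z^2
\end{array}
\end{equation*}
In each column, the first entry equals the second multiplied by $Z$ or by $Z^2$.
Averaging over the conditioning proves both inequalities.
\hfill $\Box$
\smallskip

Our algorithm applies this update to all edges, in any order, and returns the product $\widehat C$ of the numbers $Z$.
It stops and returns $0$ if some $Z$ is $0$.
Since every realization of an edgeless graph is independent, induction gives the following.

\begin{theorem} \label{twoapprox}
    Given $n$ stochastic points $S$ in any metric space and a threshold $\ell$, one can compute deterministically, with $O(n^2)$ distance evaluations and arithmetic operations, a number $\widehat C$ such that
    \begin{equation*}
    \widehat C^{\,2} \leq C_{\geq \ell}(S) \leq \widehat C.
    \end{equation*}
\end{theorem}
The argument holds for every graph.
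In particular, it also applies to the probability that the diameter of the realization is at most $\ell$.

To see the connection with the local-ratio method, define the \textit{weight} of $v$ as $w_v=-\ln q_v$.
Each update subtracts $-\ln Z$ from the weights of both endpoints.
This amount differs from $\min\{w_u,w_v\}$, the amount subtracted in \cite{baryehuda1985}, by at most $\ln 2$.

\subsection{Hardness of a better approximation} \label{sec_hard}
We treat all $k$ at once, for later use.
Let $\tau(\mathcal{H})$ be the smallest size of a set that meets every member of $\mathcal{H}$.
We rely on the following results, which hold for every fixed $\varepsilon>0$ and are understood in the usual gap sense.
\begin{itemize}
    \item For graphs, approximating $\tau$ within a factor of $2-\varepsilon$ is NP-hard. This was proved under the UGC by Khot and Regev \cite{khot2008}, and unconditionally in the recent preprint \cite{openai2026}.
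    \item For $k$-uniform hypergraphs with $k \geq 3$, the factor $k-1-\varepsilon$ is NP-hard \cite{dinur2005}, and the factor $k-\varepsilon$ is NP-hard under the UGC \cite{khot2008}.
\end{itemize}

\begin{lemma} \label{zerotemp}
    If each of $n$ points has weight $W$, then $W\tau(\mathcal{H})-n\ln 2 \leq F \leq W\tau(\mathcal{H})$.
\end{lemma}

\begin{theorem} \label{hardness}
    Fix a rational $\pi \in (0,1)$ and $\varepsilon>0$, and let all existence probabilities equal $\pi$. \\
    \textnormal{(1)} It is NP-hard to $(2-\varepsilon)$-approximate the exponent of $C_{\geq \ell}(S)$, even for $S \subseteq \{0,1\}^d$ with the Euclidean metric, where $d$ is part of the input. \\
    \textnormal{(2)} For forbidden sets of size $k \geq 3$, the factor $k-1-\varepsilon$ is NP-hard, and so is $k-\varepsilon$ under the UGC.
\end{theorem}
\textit{Proof.}
Take a nonempty $k$-uniform hypergraph on $n$ vertices.
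Replace each vertex by $n^2$ twins, and each edge by all sets containing one twin of each of its vertices.
A realization is legal exactly when the vertices having a present twin form a legal set of the original hypergraph.
Hence the exponent is that of the original hypergraph with all weights equal to $W=-n^2\ln(1-\pi)$.
By Lemma~\ref{zerotemp}, $F/W=\tau-O(1/n)$.
A $\rho$-approximation of $F$ therefore gives a $(\rho+o(1))$-approximation of $\tau$, which proves (2).

For (1), let $\Delta$ be the maximum degree of the graph of twins.
Represent each vertex by the incidence vector of its edges, padded with private coordinates so that it has exactly $\Delta+1$ ones.
Adjacent vertices are at distance $\sqrt{2\Delta}$, and other pairs are at distance $\sqrt{2\Delta+2}$.
Any threshold between these values yields the given graph as the conflict graph.
\hfill $\Box$

\subsection{An approximation scheme in fixed dimension} \label{sec_ptas}
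Now let $S \subset \mathbb{R}^d$ for a fixed $d$.
We use the shifting technique of Hochbaum and Maass \cite{hochbaum1985}.
Let $m$ be a positive integer.
For $j \in \{0,\dots,m-1\}$, the hyperplanes $x_i=c$, with $1 \leq i \leq d$ and $c \in 2\ell(j+m\mathbb{Z})$, divide $\mathbb{R}^d$ into half-open cubes.
Let $F_j$ be the sum, over these cubes, of the exponent of the points in the cube.

\begin{lemma} \label{shift}
    If $F<\infty$, then $(1-d/m)F \leq \max_j F_j \leq F$.
\end{lemma}
Each cube can be divided into at most $(2m\sqrt{d}+1)^d$ parts of diameter less than $\ell$.
A legal set has at most one point in each part, so $F_j$ can be computed exactly by listing the legal subsets of each cube.
Taking $m=\lceil d(1+\varepsilon)/\varepsilon \rceil$ gives a $(1+\varepsilon)$-approximation.

The dependence on $\varepsilon$ cannot be made polynomial.
Vertex cover is NP-hard on unit disk graphs given by their disks \cite{clark1990}.
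Give each of the $n \geq 5$ centers the weight $W=n^2\ln 2$.
By Lemma~\ref{zerotemp}, a $(1+\frac{1}{4n})$-approximation $B$ satisfies $\tau-\frac12 < B/W \leq \tau$, and so reveals $\tau$.
We have proved the following.

\begin{theorem} \label{ptas}
    For fixed $d$, the exponent of $C_{\geq \ell}(S)$ for $S \subset \mathbb{R}^d$ has a deterministic $(1+\varepsilon)$-approximation in $n^{O(\varepsilon^{-d})}$ time, for $0<\varepsilon \leq 1$.
    Unless \textnormal{P} $=$ \textnormal{NP}, no such scheme for $d=2$ runs in time polynomial in the input size and $1/\varepsilon$.
\end{theorem}

\section{Forbidden configurations of bounded size}
In this section, $V$ is a set of $n$ stochastic points, and $\mathcal{H}$ is an explicitly listed family of nonempty subsets of $V$ of size at most $k$.
For example, $\mathcal{H}$ may consist of the $k$-point sets of diameter less than $\ell$, or of the triples spanning a triangle of small area.

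The method of Section~\ref{sec_two} fails for $k \geq 3$.
Its proof uses the fact that, once the other points are fixed, the remaining constraints act on the points of a forbidden set separately.
This is false when two forbidden sets share two points.
We instead express the exponent as the value of an optimization problem.

We first normalize the input.
A point with $\pi_v=0$ is discarded, together with the forbidden sets containing it.
A point with $\pi_v=1$ is erased from all forbidden sets; if one of them becomes empty, then $C=0$.
A point of weight $w_v>1$ is replaced by $\lceil w_v \rceil$ twins of weight $w_v/\lceil w_v \rceil$, as in the proof of Theorem~\ref{hardness}.
If the probabilities are $b$-bit rationals, then $w_v \leq b$, so the instance grows only polynomially for fixed $k$.
None of these steps changes $F$.
From now on $0<w_v \leq 1$ for all $v$, and $n$ denotes the new number of points.

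\subsection{The exponent as the value of a game} \label{sec_game}
Let $F(t)$ denote the exponent after all weights are multiplied by $t$, so that $F=F(1)$.
The exponent is nondecreasing in each weight.
The following lemma says that it cannot grow too quickly, and is the only place in this subsection where the size of the forbidden sets matters.

\begin{lemma} \label{scaling}
    For $0<t \leq 1$, we have $F(t) \geq t^k F$.
\end{lemma}

Fix $0<\varepsilon \leq 1/10$ and set
\begin{equation*}
\gamma=\frac{\varepsilon}{3k}, \qquad L=\ln\frac{1}{\gamma}, \qquad T=\left\lceil \frac{2kL}{\gamma\varepsilon} \right\rceil, \qquad D=\left\lceil \Big(\frac{4n}{\varepsilon}\Big)^2 \right\rceil.
\end{equation*}
Note that $T$ does not depend on $n$, and that $1/T \leq \gamma$.
Put
\begin{equation*}
p_v=1-e^{-w_v/T}, \qquad a_v=(1-\gamma)p_v,
\end{equation*}
so that $a_v \leq p_v \leq 1/T$.
For a vector $r \in [0,1]^V$, we write $R \sim r$ when $R$ contains each $v$ independently with probability $r_v$.
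A realization is then the union of $T$ independent \textit{batches} $R_1,\dots,R_T \sim p$.
Let
\begin{equation*}
\kl(x \| y)=x\ln\frac{x}{y}+(1-x)\ln\frac{1-x}{1-y}
\end{equation*}
be the binary relative entropy, and write $\kl(r \| a)=\sum_v \kl(r_v \| a_v)$ for vectors.

\begin{definition}
    The \textbf{deletion game} starts with $A=\emptyset$ and has $T$ rounds.
    In each round, \\
    \textnormal{(1)} the player chooses $r$ with $r_v \in \{0,a_v/D,2a_v/D,\dots,a_v\}$ for all $v$, and pays $\kl(r \| a)$; \\
    \textnormal{(2)} a set $R \sim r$ is drawn and revealed; \\
    \textnormal{(3)} the player chooses $X \subseteq R$ and pays $L|X|$, and $R \setminus X$ is added to $A$. \\
    The final set $A$ must be legal.
    We call a vector allowed in \textnormal{(1)} a \textbf{grid vector}.
\end{definition}
Let $\varPhi_j(A)$ be the least expected payment still to be made when the set after round $j$ is $A$.
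Thus $\varPhi_T(A)$ is $0$ if $A$ is legal and $\infty$ otherwise, and
\begin{equation} \label{recursion}
\varPhi_{j-1}(A)=\min_{r} \Big\{ \kl(r \| a)+\mathop{\E}_{R \sim r} g_j(A,R) \Big\},
\qquad
g_j(A,R)=\min_{X \subseteq R} \big\{ L|X|+\varPhi_j(A \cup (R \setminus X)) \big\},
\end{equation}
where $r$ ranges over grid vectors.
By induction, $\varPhi_j$ is nondecreasing under inclusion, and it is finite exactly on legal sets.

We will show that $\varPhi_0(\emptyset)$ is close to $F$.
One direction says that deleting points after seeing them gives the player little advantage.

\begin{lemma} \label{sound}
    We have $\varPhi_0(\emptyset) \geq (1-\varepsilon)F$.
\end{lemma}

For the other direction, the player will imitate the batches conditioned on a legal outcome.
Let $\xi_{j,v}$ indicate whether $v \in R_j$.
Let $P$ be the product distribution of these indicators, and let $Q$ be $P$ conditioned on $R_1 \cup \dots \cup R_T$ being legal.
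Fix an order of $V$, and order the pairs $(j,v)$ first by $j$ and then by $v$.
Define the random variables
\begin{equation*}
s_{j,v}=Q(\xi_{j,v}=1 \mid \text{all indicators before } (j,v)),
\qquad
\bar s_{j,v}=Q(\xi_{j,v}=1 \mid R_1,\dots,R_{j-1}).
\end{equation*}
Adding a point never makes an illegal set legal, so $s_{j,v} \leq p_v$.
Since $\bar s_{j,v}$ is a conditional expectation of $s_{j,v}$, also $\bar s_{j,v} \leq p_v$.
The player can only use product distributions within a round, and the next theorem shows that little is lost by this.

\begin{theorem} \label{batches}
    With expectations taken under $Q$,
    \begin{equation*}
    \sum_{j,v} \E \kl(\bar s_{j,v} \| p_v) \leq F
    \qquad \text{and} \qquad
    \sum_{j,v} \E \kl(s_{j,v} \| \bar s_{j,v}) \leq \frac{kF}{T}.
    \end{equation*}
\end{theorem}
\textit{Proof.}
Define $K_j=\sum_v \E \kl(s_{j,v} \| p_v)$ and $\bar K_j=\sum_v \E \kl(\bar s_{j,v} \| p_v)$.
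The relative entropy of $Q$ with respect to $P$ is $F$, so the chain rule gives $\sum_j K_j=F$.
As $\bar s_{j,v}=\E[s_{j,v} \mid R_1,\dots,R_{j-1}]$, expanding the logarithms gives
\begin{equation*}
K_j-\bar K_j=\sum_v \E \kl(s_{j,v} \| \bar s_{j,v}) \geq 0.
\end{equation*}
This proves the first inequality.

Next let $j<T$.
Exchanging $\xi_{j,v}$ and $\xi_{j+1,v}$ preserves $Q$, because legality depends only on the union of the batches.
The exchange also fixes every indicator before $(j,v)$.
Therefore
\begin{equation*}
s_{j,v}=Q(\xi_{j+1,v}=1 \mid \text{all indicators before } (j,v))=\E[\bar s_{j+1,v} \mid \text{all indicators before } (j,v)].
\end{equation*}
Convexity of $\kl(\cdot \| p_v)$ now yields $K_j \leq \bar K_{j+1}$, and hence
\begin{equation*}
\sum_{j=1}^{T} (K_j-\bar K_j)=K_T-\bar K_1+\sum_{j<T}(K_j-\bar K_{j+1}) \leq K_T.
\end{equation*}

It remains to bound $K_T$.
The sum $\sum_{j<T}K_j$ is the relative entropy of the first $T-1$ batches under $Q$ with respect to the same batches under $P$.
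Under $Q$ their union is always legal, while under $P$ it is legal with probability $e^{-F(1-1/T)}$.
Thus $\sum_{j<T}K_j \geq F(1-1/T)$.
By Lemma~\ref{scaling},
\begin{equation*}
K_T \leq F(1)-F(1-1/T) \leq \big(1-(1-1/T)^k\big)F \leq kF/T,
\end{equation*}
which proves the second inequality.
\hfill $\Box$
\smallskip

To turn this into a strategy, we need three elementary estimates.

\begin{lemma} \label{klfacts}
    Let $x,y \in [0,1]$. \\
    \textnormal{(1)} $\kl((1-\gamma)x \,\|\, (1-\gamma)y) \leq \kl(x \| y)$. \\
    \textnormal{(2)} $\max\{(1-\gamma)y-x,\,0\} \leq \frac{2}{\gamma}\kl(x \| y)$. \\
    \textnormal{(3)} If $0<y \leq 1/2$ and $x \leq y$, then rounding $x$ down to a multiple of $y/D$ increases $\kl(x \| y)$ by at most $2y/\sqrt{D}$.
\end{lemma}

\begin{theorem} \label{game}
    We have $(1-\varepsilon)F \leq \varPhi_0(\emptyset) \leq (1+\varepsilon)F+\varepsilon/2$.
\end{theorem}
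\textit{Proof.}
The first inequality is Lemma~\ref{sound}.
For the second, take independent uniform variables $U_{j,v} \in [0,1)$.
Generate the indicators in order, setting $\xi_{j,v}=1$ iff $U_{j,v}<s_{j,v}$.
The resulting batches have distribution $Q$.
Put $A_j=R_1 \cup \dots \cup R_j$.

Let $r_{j,v}$ be $(1-\gamma)\bar s_{j,v}$ rounded down to a multiple of $a_v/D$.
Then $r_j$ is a grid vector determined by the first $j-1$ batches.
Given those batches, the set $R'_j=\{v: U_{j,v}<r_{j,v}\}$ satisfies $R'_j \sim r_j$.
Let $X_j=R'_j \setminus R_j$, so that $R'_j \setminus X_j \subseteq R_j$.
By (\ref{recursion}) and the monotonicity of $\varPhi_j$,
\begin{equation} \label{oneround}
\E\, \varPhi_{j-1}(A_{j-1}) \leq \E \kl(r_j \| a)+L \cdot \E|X_j|+\E\, \varPhi_j(A_j).
\end{equation}
Parts (1) and (3) of Lemma~\ref{klfacts}, together with $a_v \leq 1/T$, give
\begin{equation*}
\kl(r_j \| a) \leq \sum_v \kl(\bar s_{j,v} \| p_v)+\frac{2n}{T\sqrt{D}}.
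\end{equation*}
The variable $U_{j,v}$ is independent of the pair $(s_{j,v},r_{j,v})$, so part (2) gives
\begin{equation*}
\Pr[v \in X_j]=\E \max\{r_{j,v}-s_{j,v},\,0\} \leq \frac{2}{\gamma}\,\E \kl(s_{j,v} \| \bar s_{j,v}).
\end{equation*}
We sum (\ref{oneround}) over $j$.
Since $A_T$ is legal, $\varPhi_T(A_T)=0$.
Theorem~\ref{batches} then shows that
\begin{equation*}
\varPhi_0(\emptyset) \leq F+\frac{2n}{\sqrt{D}}+\frac{2L}{\gamma} \cdot \frac{kF}{T} \leq (1+\varepsilon)F+\frac{\varepsilon}{2},
\end{equation*}
by the choice of $T$ and $D$.
\hfill $\Box$

\subsection{Approximating the value of the game} \label{sec_lp}
The game has exponentially many outcomes in each round, but only constantly many rounds.
We can therefore replace it by a sampled game of polynomial size.

Take a complete $N$-ary tree of depth $T$, and write $|x|$ for the depth of a node $x$.
For each non-root node $y$ and each $v \in V$, draw an independent uniform variable $U_{y,v} \in [0,1)$.
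Set $R_y(r)=\{v: U_{y,v}<r_v\}$.
Define $\widehat\varPhi_x=\varPhi_T$ at the leaves, and at each internal node define
\begin{equation*}
\widehat\varPhi_x(A)=\min_{r} \bigg\{ \kl(r \| a)+\frac{1}{N} \sum_{y \text{ child of } x} \ \min_{X \subseteq R_y(r)} \Big\{ L|X|+\widehat\varPhi_y\big(A \cup (R_y(r) \setminus X)\big) \Big\} \bigg\}.
\end{equation*}
Let $\widehat\varPhi$ be the value of $\widehat\varPhi_x(\emptyset)$ at the root.

\begin{lemma} \label{sampling}
    For a suitable $N$ polynomial in $n$, $k$ and $1/\varepsilon$, we have $|\widehat\varPhi-\varPhi_0(\emptyset)| \leq \varepsilon/2$ with probability at least $9/10$.
\end{lemma}

Computing $\widehat\varPhi$ is a covering problem, which we relax to a linear program.
Divide $[0,a_v)$ into $D$ \textit{slices} $[(i-1)a_v/D,\ ia_v/D)$, for $1 \leq i \leq D$.
Choosing $r_v$ amounts to \textit{suppressing} the slices that lie above it.
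The price of slice $i$ is
\begin{equation*}
d_{v,i}=\kl\big((i-1)a_v/D \,\|\, a_v\big)-\kl\big(ia_v/D \,\|\, a_v\big) \geq 0,
\end{equation*}
and the prices of the suppressed slices add up to $\kl(r_v \| a_v)$.
An \textit{occurrence} of $v$ is a pair $(y,v)$ with $U_{y,v}<a_v$.

The program has a variable $z_{x,v,i} \in [0,1]$ for suppressing slice $i$ of $v$ at the internal node $x$.
It also has a variable $z'_{y,v} \in [0,1]$ for deleting the occurrence $(y,v)$.
For an occurrence $(y,v)$, we abbreviate by $z(y,v)$ the variable $z_{x,v,i}$ in which $x$ is the parent of $y$ and $i$ is the slice containing $U_{y,v}$.
We minimize
\begin{equation*}
\sum_{x,v,i} N^{-|x|}\, d_{v,i}\, z_{x,v,i}+\sum_{(y,v)} N^{-|y|}\, L\, z'_{y,v}
\end{equation*}
subject to two kinds of constraints. \\
\textnormal{(1)} For all $x$ and $v$, we require $z_{x,v,1} \leq \dots \leq z_{x,v,D}$. \\
\textnormal{(2)} For every $h \in \mathcal{H}$ and every choice of occurrences $(y_v,v)$, $v \in h$, whose nodes lie on a common root-to-leaf path, we require
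\begin{equation*}
\sum_{v \in h} \big(z(y_v,v)+z'_{y_v,v}\big) \geq 1.
\end{equation*}
There are $O(N^T nD)$ variables and at most $N^T T^k |\mathcal{H}|$ constraints of the second kind.
Let $\varLambda$ be the optimum.

\begin{lemma} \label{rounding}
    We have $\varLambda \leq \widehat\varPhi \leq k\varLambda$.
\end{lemma}

We can now describe the algorithm.
The additive errors above matter only when $F$ is small, so we treat that case first.
The algorithm of Karp, Luby and Madras \cite{karp1989} estimates the probability of an explicit DNF formula with independent variables within relative error $\varepsilon$, in time polynomial in the input size and $1/\varepsilon$.
We use it to obtain such an estimate $\widehat p$ of $1-C$, with success probability $9/10$.

Suppose first that $\widehat p \leq 1/2$.
Then $1-C \leq 5/9$, and we output $B=-\ln(1-\widehat p/(1+\varepsilon))$, which is at most $F$.
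On $(0,5/9]$, the derivative of $\ln(-\ln(1-x))$ with respect to $\ln x$ is at most $9/4$.
Hence $F \leq (1+O(\varepsilon))B$.

Suppose instead that $\widehat p>1/2$.
Then $1-C>5/11$, and so $F>1/2$.
We sample the tree, solve the linear program, and output $B=\varLambda/(1+3\varepsilon)$.
By Theorem~\ref{game} and Lemma~\ref{sampling}, with probability at least $9/10$,
\begin{equation*}
(1-2\varepsilon)F \leq \widehat\varPhi \leq (1+3\varepsilon)F.
\end{equation*}
Lemma~\ref{rounding} then gives $B \leq F \leq \frac{1+3\varepsilon}{1-2\varepsilon}\,kB$.
Rescaling $\varepsilon$ by a constant, we arrive at our main result.
(Numerical precision is discussed in Appendix~\ref{precision}.)

\begin{theorem} \label{main}
    Fix $k \geq 2$ and $0<\varepsilon \leq 1$.
    Given stochastic points with arbitrary rational existence probabilities and a family of forbidden sets of size at most $k$, one can compute in polynomial time a number $B$ such that, with probability at least $3/4$, the probability $C$ of a legal realization satisfies
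    \begin{equation*}
    e^{-(1+\varepsilon)kB} \leq C \leq e^{-B}.
    \end{equation*}
    The degree of the polynomial is $O(k^2\varepsilon^{-2}\log(k/\varepsilon))$.
\end{theorem}
Setting all probabilities to $1/2$ and combining this with Theorem~\ref{hardness}, we obtain a sharp statement about counting.

\begin{corollary}
    Let $i(\mathcal{H})$ be the number of independent sets of a $k$-uniform hypergraph $\mathcal{H}$ on $n$ vertices.
    For every fixed $\varepsilon>0$, the quantity $n-\log_2 i(\mathcal{H})$ can be approximated within a factor of $k+\varepsilon$ in randomized polynomial time.
    The factor $k-\varepsilon$ is NP-hard for $k=2$, and NP-hard under the UGC for every $k$.
\end{corollary}

\newpage\appendix{\noindent\bf\huge Appendix}

\section{Missing proofs} \label{prfs}

\subsection{Proof of Lemma~\ref{zerotemp}}
A realization is legal iff the absent points meet every forbidden set.
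A fixed minimum hitting set is absent with probability $e^{-W\tau}$, so $C \geq e^{-W\tau}$.
There are at most $2^n$ hitting sets, and each is absent with probability at most $e^{-W\tau}$.
Hence $C \leq 2^n e^{-W\tau}$.

\subsection{Proof of Lemma~\ref{shift}}
For $X \subseteq S$, let $F[X]$ be the exponent of the points in $X$.
If the realization is legal, then so is its restriction to any subset, and restrictions to disjoint subsets are independent.
Thus the exponents of disjoint subsets add up to at most $F$.
In particular, $F_j \leq F$.

Let $X_{i,j}$ consist of the points whose $i$-th coordinate lies in $[c-\ell,c+\ell)$ for some $c \in 2\ell(j+m\mathbb{Z})$.
For fixed $i$ these sets are disjoint, so $\sum_j F[X_{i,j}] \leq F$.
Two points at distance less than $\ell$ either share a cube of the $j$-th grid or both belong to $X_{i,j}$ for some $i$.
The realization is therefore legal whenever its restrictions to all cubes and to $X_{1,j},\dots,X_{d,j}$ are legal.

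These events are all decreasing.
By Harris's inequality \cite{harris1960}, the probability of an intersection of decreasing events of independent bits is at least the product of their probabilities.
It follows that $F \leq F_j+\sum_i F[X_{i,j}]$.
Averaging over $j$ gives $F \leq \max_j F_j+dF/m$.

\subsection{Proof of Lemma~\ref{scaling}}
Say that a legal set $I$ \textit{blocks} $v$ if $I \cup \{v\}$ is illegal.
Let $\mu$ be the distribution of the realization $R$ conditioned on being legal.
Let $C_0$ and $C_1$ be the probabilities of legality given that $v$ is absent and present, respectively.
Then $C=e^{-w_v}C_0+(1-e^{-w_v})C_1$, and so
\begin{equation} \label{derivative}
\frac{\partial F}{\partial w_v}=\frac{e^{-w_v}(C_0-C_1)}{C}=\Pr_{I \sim \mu}[I \text{ blocks } v].
\end{equation}

Fix an order $\sigma$ of $V$.
For a legal set $I$, let $M_\sigma(I)$ be the total weight of those $v$ that are blocked by the elements of $I$ preceding $v$.
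Consider the process that scans $V$ in the order $\sigma$, skips each point blocked by the points already taken, and takes any other point $v$ with probability $\pi_v$.
It always outputs a legal set, and it outputs the legal set $I$ with probability $\Pr[R=I]\,e^{M_\sigma(I)}$.
Summing over $I$ and applying Jensen's inequality, we get
\begin{equation*}
1=e^{-F}\, \E_\mu\, e^{M_\sigma(I)} \geq \exp\big(-F+\E_\mu M_\sigma(I)\big).
\end{equation*}
Thus $\E_\mu M_\sigma(I) \leq F$ for every $\sigma$.

Now choose $\sigma$ uniformly at random.
If $I$ blocks $v$, then some $h \in \mathcal{H}$ contains $v$ and satisfies $h \setminus \{v\} \subseteq I$.
With probability at least $1/k$, the point $v$ is the last element of $h$, and then it contributes $w_v$ to $M_\sigma(I)$.
Together with (\ref{derivative}), this shows that
\begin{equation*}
\sum_v w_v \frac{\partial F}{\partial w_v} \leq kF.
\end{equation*}
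Applied to the weights $tw$, this inequality reads $tF'(t) \leq kF(t)$.
Hence $t^{-k}F(t)$ is nonincreasing, which proves the lemma.

\subsection{Proof of Lemma~\ref{sound}}
A \textit{thinned batch} is obtained by drawing $R \sim a$ and discarding each of its elements independently with probability $\gamma$.
Let $e^{-\varPsi_j(A)}$ be the probability that the union of $A$ with $T-j$ independent thinned batches is legal.
The function $\varPsi_j$ is nondecreasing under inclusion.
We show by downward induction that $\varPsi_j \leq \varPhi_j$.
For $j=T$ the two functions coincide.

Assume $\varPsi_j \leq \varPhi_j$, and let $A$ be legal, as otherwise $\varPhi_{j-1}(A)=\infty$.
Condition on the set $R$ drawn for the next thinned batch, and let $X \subseteq R$.
All of $X$ is discarded with probability $\gamma^{|X|}=e^{-L|X|}$, and in that case the batch is contained in $R \setminus X$.
The conditional probability of a legal outcome is therefore at least $\exp(-L|X|-\varPhi_j(A \cup (R \setminus X)))$.
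Choosing the best $X$ for each $R$, we obtain
\begin{equation*}
e^{-\varPsi_{j-1}(A)} \geq \mathop{\E}_{R \sim a} e^{-g_j(A,R)}.
\end{equation*}
For any grid vector $r$, write $P_r(R)$ for the probability of $R$ under $r$.
Jensen's inequality gives
\begin{equation*}
\mathop{\E}_{R \sim a} e^{-g_j(A,R)} \geq \mathop{\E}_{R \sim r} \Big[ \frac{P_a(R)}{P_r(R)}\, e^{-g_j(A,R)} \Big] \geq \exp\Big(-\kl(r \| a)-\mathop{\E}_{R \sim r} g_j(A,R)\Big).
\end{equation*}
Taking the best $r$ yields $\varPsi_{j-1}(A) \leq \varPhi_{j-1}(A)$.

Finally, $\varPsi_0(\emptyset)$ is the exponent of the instance in which $v$ has weight
\begin{equation*}
-T\ln\big(1-(1-\gamma)^2p_v\big) \geq (1-\gamma)^2\, Tp_v \geq (1-\gamma)^2\Big(1-\frac{1}{2T}\Big)w_v \geq (1-\gamma)^3 w_v.
\end{equation*}
Here we used $1-e^{-x} \geq x-x^2/2$, together with $w_v \leq 1$ and $1/T \leq \gamma$.
By Lemma~\ref{scaling},
\begin{equation*}
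\varPhi_0(\emptyset) \geq \varPsi_0(\emptyset) \geq (1-\gamma)^{3k}F \geq (1-\varepsilon)F.
\end{equation*}

\subsection{Proof of Lemma~\ref{klfacts}}
Part (1) is the data-processing inequality for the channel that turns a $1$ into a $0$ with probability $\gamma$.

For part (2), we may assume $x<(1-\gamma)y$ and $y<1$, since otherwise the left side is zero or the right side is infinite.
The function $\kl(\cdot \| y)$ and its derivative vanish at $y$.
Its second derivative at $u \in (0,y]$ is $1/(u(1-u)) \geq 1/y$.
Since $y-x>\gamma y$, we conclude that
\begin{equation*}
\kl(x \| y) \geq \frac{(y-x)^2}{2y} \geq \frac{\gamma}{2}(y-x) \geq \frac{\gamma}{2}\big((1-\gamma)y-x\big).
\end{equation*}

For part (3), the function $\kl(\cdot \| y)$ is convex and decreasing on $[0,y]$.
The increase is thus at most
\begin{equation*}
\kl(0 \| y)-\kl(y/D \,\|\, y)=\int_0^{y/D} \ln\frac{y(1-u)}{u(1-y)}\,du \leq \frac{y}{D}(1+\ln D+\ln 2).
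\end{equation*}
The claim follows from $2+\ln D \leq 2\sqrt{D}$.

\subsection{Proof of Lemma~\ref{sampling}}
Set $\eta=\varepsilon/(2T)$.
Call an internal node $x$ of depth $j-1$ \textit{good} if, for every legal $A$ and every grid vector $r$,
\begin{equation*}
\bigg| \frac{1}{N}\sum_{y \text{ child of } x} g_j(A,R_y(r))-\mathop{\E}_{R \sim r} g_j(A,R) \bigg| \leq \eta.
\end{equation*}
Here $g_j$ is the function in (\ref{recursion}), which does not depend on the samples.
Monotonicity and the choice $X=R$ show that $\varPhi_j(A) \leq g_j(A,R) \leq \varPhi_j(A)+Ln$.
We apply Hoeffding's inequality, and take a union bound over at most $N^T$ nodes, $2^n$ sets and $(D+1)^n$ grid vectors.
The probability that some node is not good is at most
\begin{equation*}
2N^T (2D+2)^n \exp\big(-2N\eta^2/(Ln)^2\big).
\end{equation*}
This is at most $1/10$ for a suitable $N$ polynomial in $n$, $k$ and $1/\varepsilon$.

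Suppose all internal nodes are good.
We claim that $|\widehat\varPhi_x(A)-\varPhi_{|x|}(A)| \leq (T-|x|)\eta$ for every node $x$ and every legal $A$; on illegal sets both functions are infinite.
The claim holds at the leaves.
At an internal node $x$, replacing each $\widehat\varPhi_y$ by $\varPhi_{|x|+1}$ changes the value by at most $(T-|x|-1)\eta$.
Replacing the average over the children by the expectation changes it by at most a further $\eta$.
At the root, the error is therefore at most $T\eta=\varepsilon/2$.

\subsection{Proof of Lemma~\ref{rounding}}
A \textit{strategy} assigns a grid vector $r_x$ to each internal node $x$, and a set $X_y \subseteq R_y(r_x)$ to each child $y$ of $x$.
It is \textit{valid} if the sets $R_y(r_x) \setminus X_y$ along every root-to-leaf path have a legal union.
Unfolding the recursion shows that $\widehat\varPhi$ is the minimum, over valid strategies, of
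\begin{equation*}
\sum_x N^{-|x|} \kl(r_x \| a)+\sum_y N^{-|y|} L|X_y|.
\end{equation*}
The indicators of the slices suppressed and the occurrences deleted by a valid strategy form a feasible solution of the linear program with the same cost.
Hence $\varLambda \leq \widehat\varPhi$.

Conversely, take an optimal solution and draw a single threshold $\theta$ uniformly from $(0,1/k]$.
Suppress slice $i$ of $v$ at $x$ iff $z_{x,v,i} \geq \theta$.
By the first kind of constraint, the suppressed slices of $v$ are the topmost ones, so they define a grid vector $r_x$.
Delete the occurrence $(y,v)$ iff
\begin{equation*}
z(y,v)<\theta \leq z(y,v)+z'_{y,v}.
\end{equation*}
An occurrence that is neither suppressed nor deleted has $z(y,v)+z'_{y,v}<1/k$.
At most $k$ such occurrences have a total below $1$, so by the second kind of constraint they cannot form a forbidden set along a path.
The strategy is thus valid.

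Each slice is suppressed with probability at most $kz_{x,v,i}$, and each occurrence is deleted with probability at most $kz'_{y,v}$.
All prices are nonnegative, so the expected cost is at most $k\varLambda$.
Therefore $\widehat\varPhi \leq k\varLambda$.

\section{A remark about small realizations} \label{remark}
In \cite{xue2016}, a realization with fewer than two points has closest-pair distance $0$.
Under that convention, the threshold probability is the probability $C^\circ$ that the realization is legal and has at least two points.
Our algorithms for the closest-pair problem approximate its exponent with the same ratio, at the cost of a factor $O(n^2)$ in the running time.

Order the points.
For $u$ before $v$ with $\mathit{dist}(u,v) \geq \ell$, let $\alpha_{uv}$ be the probability that $u$ and $v$ are the first two points present and that no later point in conflict with either is present.
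This is an explicit product, and $\sum \alpha_{uv} \leq 1$ because the events are disjoint.
Let $S_{uv}$ be the set of points after $v$ that conflict with neither $u$ nor $v$.
Then $C^\circ=\sum \alpha_{uv}\, C_{\geq \ell}(S_{uv})$.

Compute numbers $\widehat C_{uv}$ with $\widehat C_{uv}^{\,\rho} \leq C_{\geq \ell}(S_{uv}) \leq \widehat C_{uv}$, and set $\widehat C=\sum \alpha_{uv}\widehat C_{uv}$.
Clearly $C^\circ \leq \widehat C$.
Convexity of $x^\rho$ and $\sum \alpha_{uv} \leq 1$ give $C^\circ \geq \sum \alpha_{uv}\widehat C_{uv}^{\,\rho} \geq \widehat C^{\,\rho}$.

The hardness results also carry over.
In Theorem~\ref{hardness}, add two points that conflict with nothing.
Then $\pi^2 C \leq C^\circ \leq C$, so the exponent changes by only a constant.
In Theorem~\ref{ptas}, add two such points with existence probability $1$, so that $C^\circ=C$.

\section{Details for numerical precision} \label{precision}
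We have described the algorithms with exact real arithmetic.
Polynomially many bits suffice, because by (\ref{derivative}) the exponent is $1$-Lipschitz in each weight.

For Theorem~\ref{twoapprox}, first remove the points of probability $0$.
Next remove each point of probability $1$ together with its neighbors, whose absence contributes an explicit factor.
If an edge remains and the probabilities are $b$-bit rationals, then the remaining exponent is at least $2^{-2b}$.
Storing the weights and the numbers $-\ln Z$ to $s$ binary places introduces a total additive error of $O(n^2 2^{-s})$.
After subtracting this error bound from the output, $s=O(b+\log(n/\varepsilon))$ gives a $(2+\varepsilon)$-approximation.

For Theorem~\ref{main}, the case $\widehat p \leq 1/2$ uses the original rational probabilities.
In the other case $F>1/2$, so additive errors of $O(\varepsilon)$ are harmless.
We may therefore perturb each weight by at most $\varepsilon/n$ to make $p_v$ a short rational.
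We only need to know which slice, if any, contains each $U_{y,v}$, and this is a draw from an explicit finite distribution.
Finally, the constraints of the linear program have coefficients in $\{0,\pm 1\}$ and its variables lie in $[0,1]$.
Rounding each objective coefficient to within $\varepsilon$ divided by the number of variables thus changes the optimum by at most $\varepsilon$.

\end{document}
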